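\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\title{Every nonempty closed set of exponents is a stabilized Krivine set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each nonempty closed set $F\subseteq[1,\infty]$ we construct a Banach space
with a $1$-unconditional basis such that $\ell_p$ is block finitely represented
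in any given block basis if and only if $p\in F$. Each of these $\ell_p$'s is
moreover a spreading model of every infinite dimensional subspace. If
$F\subseteq(1,\infty)$ the space is uniformly convex.
\end{abstract}

\maketitle

Given a basic sequence $(x_i)$, let $\K(x_i)$ be the set of those
$p\in[1,\infty]$ for which $\ell_p$ is block finitely represented in $(x_i)$.
Here and below the case $p=\infty$ refers to $c_0$. This set is closed.
Krivine's theorem \cite{K}, in the form given to it by Rosenthal \cite{R} and
Lemberg \cite{L}, is

\begin{theorem}\label{krivine}
$\K(x_i)$ is nonempty for every basic sequence $(x_i)$.
\end{theorem}

Passing to a block basis can only shrink $\K(x_i)$, and Rosenthal \cite{R}
showed that the shrinking can be brought to an end.

\begin{theorem}
Every basic sequence has a block basis $(y_i)$ such that $\K(z_i)=\K(y_i)$ for
all block bases $(z_i)$ of $(y_i)$.
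\end{theorem}

A set of the form $\K(y_i)$, with $(y_i)$ as in this theorem, is called a
\emph{stabilized Krivine set}. This leads to

\begin{problem}\label{problem}
Which nonempty closed subsets of $[1,\infty]$ are stabilized Krivine sets?
\end{problem}

Rosenthal asked whether only singletons occur. Odell and Schlumprecht
\cite{OS1} showed that $[1,\infty]$ occurs, by constructing a basis in every
block basis of which all $1$-unconditional bases are block finitely
represented. In \cite{OS2} they did the same for monotone bases. Habala and
Tomczak-Jaegermann \cite{HT} asked whether a stabilized Krivine set has to be
connected. Beanland, Freeman and Motakis \cite{BFM} answered this by realizing
all finite sets, and all sets consisting of an increasing sequence and its
limit. Argyros and Motakis \cite{AM} added the intervals $[p,\infty]$.

As far as we know these are the only cases that have been settled. They do not
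include a decreasing sequence with its limit, a nondegenerate bounded interval
or a Cantor set. Nor do we know of an earlier uniformly convex example in which
the set has more than one point. We give a complete answer to
Problem~\ref{problem}.

\begin{theorem}\label{main}
Let $F\subseteq[1,\infty]$ be nonempty and closed, and put $\alpha=\min F$,
$\beta=\max F$. There is a Banach space $X$ with a $1$-unconditional basis
$(e_i)$, $\alpha$-convex and $\beta$-concave with constants one, such that for
every block basis $(w_i)$ of $(e_i)$ and every $p\in[1,\infty]$ the following
are equivalent.
\begin{enumerate}
\item[i)] $p\in F$.
\item[ii)] $\ell_p$ is block finitely represented in $(w_i)$.
\item[iii)] Some normalized block basis of $(w_i)$ has a spreading model
equivalent to the unit vector basis of $\ell_p$.
\end{enumerate}
If $\alpha<\beta$ then $X$ is reflexive. If $F\subseteq(1,\infty)$ then $X$ is
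uniformly convex and uniformly smooth.
\end{theorem}

A uniformly convex space does not contain almost isometric copies of $\ell_1^2$
or $\ell_\infty^2$, so we obtain

\begin{corollary}
The stabilized Krivine sets are exactly the nonempty closed subsets of
$[1,\infty]$. Those which occur in uniformly convex spaces are exactly the
nonempty compact subsets of $(1,\infty)$.
\end{corollary}

The space is defined in \S1. In \S2 we exclude the exponents outside $F$, and
in \S3 we produce those in $F$.

Several ingredients come from earlier work. The norm is defined implicitly, as
in \cite{FJ}, and is built from averages of rapidly increasing size, as in
\cite{OS1}. Our admissibility condition is essentially that of
\cite{ABM,BFM}. From these two papers we also take the idea of sorting block
bases by the action of large averages, and that of bounding the length of an
admissible family by the first vector it meets. Rapidly increasing weights were
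used as a constraint in \cite{AM}. The almost orthogonal behavior of norms with
a logarithmic weight and widely separated parameters goes back to \cite{S}.

The norm in \cite{BFM} has one layer for each exponent, and each layer is built
from those of smaller exponent. This ties the construction to a well ordering
of $F$. Our norm has three layers whatever $F$ is. The exponents are attached
as labels to almost orthogonal seminorms of the second layer, and the third
layer combines these seminorms by means of a variable exponent norm.

Scalars are real, and we follow \cite{LT} for notions not defined here. We say
that $\ell_p$ is \emph{block finitely represented} in $(x_i)$ if for all $n$
and $\eps>0$ some block basis $(y_i)_1^n$ of $(x_i)$ is $(1+\eps)$-equivalent
to the unit vector basis of $\ell_p^n$. A sequence $(x_k)$ has \emph{spreading
model} $(\tilde x_i)$ if, for all scalars $(t_i)_1^N$, the norm
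$\|\sum_{1}^N t_ix_{k_i}\|$ tends to $\|\sum_1^N t_i\tilde x_i\|$ as
$k_1\to\infty$ with $k_1<\dots<k_N$. Every bounded block basis has a
subsequence with a spreading model \cite{BS}. We write $Ba(X)$ for the unit
ball of $X$ and $|t|_p$ for the $\ell_p$ norm of a scalar sequence $t$. For
$x\in c_{00}$, $Ex$ is the restriction of $x$ to $E\subseteq\N$, and $\ran x$
is the smallest interval containing $\supp x$. A \emph{lattice seminorm} is a
seminorm $\mu$ on $c_{00}$ such that $\mu(x)\le\mu(y)$ whenever $|x|\le|y|$.

\section{A space associated with a closed set of exponents}

Until the proof of Theorem~\ref{main} at the end of \S3, $F$ is a closed set
with
\[ 1=\min F<\max F=\beta\le\infty . \]
Put $\theta=1/6$, $\sigma=1/\beta$ and $\tau=1-\sigma$. For $t\ge1$ let
\[ f(t)=1+\tau\ln t,\qquad \phi(t)=t^\tau/f(t). \]
The function $\phi$ increases from $\phi(1)=1$ to infinity, and
$\phi(st)\ge\phi(s)\phi(t)$ because $f(st)\le f(s)f(t)$. For $1\le p<\beta$ let
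$C_p=\tau/(1/p-\sigma)\ge1$. Then
$f(t)\le C_p(1+(1/p-\sigma)\ln t)\le C_pt^{1/p-\sigma}$, and so
\begin{equation}\label{phi}
\frac{\phi(k)}{\phi(n)}\le\frac1{\phi(n/k)}\le C_p\Big(\frac kn\Big)^{1-1/p}
\qquad(1\le k\le n).
\end{equation}
Taking $1/p=\sigma+\tau/f(n)$, so that $C_p=f(n)$, we see that
\begin{equation}\label{opt}
\text{for each $n$ there is $p\in[1,\beta)$ with }
C_pn^{1/p}\le e\,n^\sigma f(n).
\end{equation}

Let $L=\{2^{j!}:j\in\N\}$, and denote the predecessor and the successor of $n$
in $L$ by $n^-$ and $n^+$. As $n\to\infty$ in $L$,
\begin{equation}\label{lac}
f(n^-)/f(n)\to0\qquad\text{and}\qquad n\phi(n)/\phi(n^+)\to0 .
\end{equation}
Fix a map $\pi:L\to F\setminus\{\beta\}$ such that every point of
$F\setminus\{\beta\}$ is the limit of $\pi(n)$ along some subsequence of $L$.
For instance, $\pi$ may take each value in a countable dense subset infinitely
often.

For $(p_i)_1^d\subseteq[1,\infty)$ the Nakano norm \cite{N} on $\R^d$ is
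\[ |t|_{(p_i)}=\inf\Big\{\lambda>0:\sum_i|t_i/\lambda|^{p_i}\le1\Big\}. \]
It is $1$-unconditional and the unit vectors have norm one. If $t$ is the sum
of disjointly supported vectors $t^1,\dots,t^M$ and
$\lambda_j=|t^j|_{(p_i)}$, then
\begin{equation}\label{nak}
\begin{aligned}
|t|_{(p_i)}&\le|(\lambda_j)|_p\quad\text{if $p_i\ge p$ for all $i$},\\
|t|_{(p_i)}&\ge|(\lambda_j)|_p\quad\text{if $p_i\le p$ for all $i$}.
\end{aligned}
\end{equation}
To see this, assume $|t|_{(p_i)}=1$, so that $\lambda_j\le1$. Then
$\sum_i|t^j_i|^{p_i}$ is at most $\lambda_j^p$ in the first case and at least
$\lambda_j^p$ in the second, and these sums add up to $1$.

Let $m_i\in\N$ and let $E_i$ be nonempty finite intervals of $\N$. The family
$(m_i,E_i)_{i=1}^d$ is \emph{admissible} if
\[ d\le\min E_1\qquad\text{and}\qquad
\min(m_{i+1},\min E_{i+1})>(\max E_i)^2\quad(1\le i<d). \]
Admissibility is preserved if we delete pairs, shrink the intervals or increase
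the $m_i$.

\begin{proposition}
There is a lattice norm $\nu$ on $c_{00}$ with
$|\cdot|_\infty\le\nu\le|\cdot|_1$ which satisfies
\begin{equation}\label{norm}
\nu(x)=\max\Big\{|x|_\infty,\ \sup_mA_m(x),\ \sup_nB_n(x),\ D(x)\Big\},
\end{equation}
where, for $m,n\in\N$,
\begin{align*}
A_m(x)&=\frac{\theta}{m^\tau}\sup\Big\{\sum_{i=1}^m\nu(E_ix):
 E_1<\dots<E_m\text{ intervals}\Big\},\\
B_n(x)&=\frac{\theta}{\phi(n)}\sup\Big\{\sum_{i=1}^nA_{m_i}(E_ix):
 (m_i,E_i)_{i=1}^n\text{ admissible}\Big\},\\
D(x)&=\theta\sup\Big\{\big|(B_{n_i}(E_ix))_{i=1}^d\big|_{(\pi(n_i))}:
 d\in\N,\ n_i\in L,\ (n_i,E_i)_{i=1}^d\text{ admissible}\Big\}.
\end{align*}
\end{proposition}

\begin{proof}
For a lattice norm $\nu\le|\cdot|_1$, let $T\nu$ be the right side of
\eqref{norm}. It is a lattice norm between $|\cdot|_\infty$ and $|\cdot|_1$,
and it increases with $\nu$. Hence the norms $T^k|\cdot|_\infty$ increase to a
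lattice norm $\nu$. Increasing limits commute with suprema, finite sums and
Nakano norms. So the corresponding seminorms $A_m$, then $B_n$, and then $D$
converge to those of $\nu$. Thus $T\nu=\nu$.
\end{proof}

To obtain concavity we apply the usual renorming formula (see
\cite[II, 1.d.8]{LT}), although in our case it need not give an equivalent
norm. The \emph{hull} of a lattice seminorm $\mu$ is
\[ \wh\mu(x)=\sup\big|(\mu(g_kx))_k\big|_\beta . \]
The supremum is over all finite families of functions $g_k:\N\to[0,1]$ such
that $|(g_k(i))_k|_\beta\le1$ for every $i\in\N$. The hull is a lattice
seminorm and $\mu\le\wh\mu$, with equality if $\beta=\infty$. The map
$\mu\mapsto\wh\mu$ is monotone, subadditive and positively homogeneous. By
Minkowski's inequality $|\cdot|_1$ is its own hull.

Let $X$ be the completion of $c_{00}$ under
\[ \|x\|=\wh\nu(x). \]
The unit vectors $(e_i)$ form a normalized $1$-unconditional basis of $X$.
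Furthermore $X$ is $\beta$-concave with constant one. Indeed, let
$\beta<\infty$ and $x=(\sum_j|x_j|^\beta)^{1/\beta}$, and write $|x_j|=h_jx$
with $h_j\ge0$ and $\sum_jh_j^\beta\le1$. If $(g_{j,k})_k$ is a family as above
for each $j$, then so is $(g_{j,k}h_j)_{j,k}$. Therefore
$\|x\|\ge|(\|x_j\|)|_\beta$. In particular
\begin{equation}\label{lowerbeta}
\Big\|\sum_jx_j\Big\|\ge|(\|x_j\|)|_\beta
\quad\text{for disjointly supported $x_j$.}
\end{equation}

We shall prove our estimates for $\nu$ and carry them over to $X$ by the next
lemma. In that lemma and throughout \S2 we use the following notation:
\begin{equation}\label{windows}
\begin{gathered}
I_j=[u_j,v_j]\ \ (1\le j\le N)\text{ are intervals with }I_1<\dots<I_N,\\
x=\sum_{j=1}^Nx_j,\qquad\supp x_j\subseteq I_j .
\end{gathered}
\end{equation}
We call the $I_j$ \emph{windows}. Some of the $x_j$ may be zero.

\begin{lemma}\label{transfer}
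Fix the windows, and let $\mu,\mu',\mu_j$ denote lattice seminorms. Suppose
that an inequality of one of the following two kinds holds for all $x$ as in
\eqref{windows}.
\begin{enumerate}
\item[a)] $\mu(x)$ is at most a finite sum of terms of the form $\mu'(x)$ or
$|(\mu_j(x_j))_j|_p$ with $1\le p\le\beta$. The seminorms and $p$ may vary from
term to term.
\item[b)] $\mu(x)\ge|(\mu_j(x_j))_j|_p$, where $1\le p\le\infty$.
\end{enumerate}
Then the inequality remains true when every seminorm in it is replaced by its
hull.
\end{lemma}

\begin{proof}
We may assume $\beta<\infty$. For a), apply the inequality to each $g_kx$ and
take the $\ell_\beta$ norm in $k$. Since $p\le\beta$, Minkowski's inequality
bounds the $\ell_\beta$ norm in $k$ of $|(\mu_j(g_kx_j))_j|_p$ by
$|(\wh\mu_j(x_j))_j|_p$.

For b), discard those $j$ with $\wh\mu_j(x_j)=0$. For each remaining $j$ choose
a family $(g_{j,k})_k$ such that $T_j=|(\mu_j(g_{j,k}x_j))_k|_\beta$ is
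positive and close to $\wh\mu_j(x_j)$. Put
$\lambda_{j,k}=\mu_j(g_{j,k}x_j)/T_j$, so that $\sum_k\lambda_{j,k}^\beta=1$.
For a multi-index $\mathbf k=(k_j)_j$ define
\[ g_{\mathbf k}=\sum_j\Big(\prod_{i\ne j}\lambda_{i,k_i}\Big)I_jg_{j,k_j},
\qquad\Lambda_{\mathbf k}=\prod_i\lambda_{i,k_i}. \]
Then $\sum_{\mathbf k}g_{\mathbf k}^\beta\le1$ pointwise,
$\sum_{\mathbf k}\Lambda_{\mathbf k}^\beta=1$, and
$\mu_j(g_{\mathbf k}x_j)=\Lambda_{\mathbf k}T_j$ for every $j$. Hence
$\mu(g_{\mathbf k}x)\ge\Lambda_{\mathbf k}|(T_j)|_p$, and so
$\wh\mu(x)\ge|(T_j)|_p$.
\end{proof}

\section{Exponents outside $F$}

The aim of this section is

\begin{theorem}\label{exclude}
Let $r\in[1,\infty]\setminus F$ and $C\ge1$. There is $K\in\N$ such that no
normalized block basis $(x_k)_{k=1}^K$ of $(e_i)$ satisfies
\begin{equation}\label{lr}
C^{-1}|G|^{1/r}\le\Big\|\sum_{k\in G}x_k\Big\|\le C|G|^{1/r}
\quad\text{for all nonempty }G\subseteq\{1,\dots,K\}.
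\end{equation}
\end{theorem}

The idea is as follows. Suppose that $s<r<p$ and that $(s,p)$ misses $F$. A sum
of blocks satisfies an upper $\ell_p$ estimate, up to errors caused by
admissible families whose labels $\pi(n_i)$ are less than $p$, and hence at
most $s$. The length of such a family is bounded in terms of an earlier block.
If many of the errors are large, these families can therefore be joined into a
single admissible family, which gives a lower $\ell_s$ estimate. Both outcomes
are incompatible with \eqref{lr}.

For $d,k,l\in\N$ and $1\le p\le\beta$ we define lattice seminorms
\begin{gather*}
a_l=\sup_{m\ge l}A_m,\qquad b_l=\sup_{n\ge l}B_n,\qquad
b_{l,k}=\sup_{l\le n\le k}B_n,\\
b_l^p=\sup\{B_n:n\in L,\ n\ge l,\ \pi(n)<p\},\\
\Gamma^p_{d,l}(x)=\sup\big|(B_{n_i}(E_ix))_i\big|_{(\pi(n_i))}.
\end{gather*}
The last supremum is over the admissible families $(n_i,E_i)_i$ of length at
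most $d$ such that $n_i\in L$, $\pi(n_i)<p$ and $\min(n_i,\min E_i)>l^2$ for
all $i$. An empty supremum is $0$. Note that
\begin{equation}\label{gamma}
\Gamma^p_{d,l}\le d\,b^p_l\le d\,b_l .
\end{equation}

\begin{lemma}\label{lower}
Let $x$ be as in \eqref{windows} and let $1\le p<\beta$.
\begin{enumerate}
\item[a)] $\wh A_N(x)\ge\theta N^{-\tau}\sum_j\|x_j\|$.
\item[b)] If $(m_j,I_j)_{j=1}^N$ is admissible, then
\[ \wh B_N(x)\ge\frac\theta{\phi(N)}\sum_j\wh A_{m_j}(x_j)
\quad\text{and}\quad
\|x\|\ge\theta\big|(\wh b^{\,p}_{m_j}(x_j))_j\big|_p . \]
\item[c)] If $1\le s<p$, $F\cap(s,p)=\emptyset$ and $\max(d,N)\le u_1$, then
\[ \|x\|\ge\theta\big|(\wh\Gamma^p_{d,u_j}(x_j))_j\big|_s . \]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{basic}
Let $x$ be as in \eqref{windows}, with $N\le u_1$. Then
\begin{enumerate}
\item[a)] $\displaystyle\|x\|\le4C_p|(\|x_j\|)|_p
+4\sum_{i<j}\wh\Gamma^p_{v_i,u_{i+1}}(x_j)$ \ for $1\le p<\beta$,
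\item[b)] $\displaystyle\|x\|\le4|(\|x_j\|)|_\beta
+4\sum_{i<j}v_i\big(\wh a_{u_{i+1}}(x_j)+\wh b_{u_{i+1}}(x_j)\big)$.
\end{enumerate}
\end{lemma}

The two lemmas will be proved after we have deduced the theorem from them.

\begin{proof}[Proof of Theorem~\ref{exclude}]
If $r>\beta$ the theorem follows from \eqref{lowerbeta}. Otherwise $1<r<\beta$.
Since $F$ is closed we can fix $1\le s<r<p<\beta$ with $F\cap(s,p)=\emptyset$.
Choose $N\ge2$ and then $M\ge N$ so that, with $\delta=N^{-2}$,
\begin{equation}\label{NM}
4C_pN^{1/p}+4<C^{-1}N^{1/r}\qquad\text{and}\qquad
\theta\delta M^{1/s}>CM^{1/r}.
\end{equation}
Put $K_N=0$, $K_i=M(K_{i+1}+1)$ for $1\le i<N$, and $K=M+K_1$. Suppose that
$(x_k)_1^K$ satisfies \eqref{lr}, and write $\ran x_k=[u(k),v(k)]$. Thus
$u(k)\ge k$.

We select indices $k_1<\dots<k_N$ and intervals $G_i$ consisting of $K_i$
indices larger than $k_i$. Begin with $k_1=M$ and $G_1=\{M+1,\dots,K\}$. Given
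$k_i$ and $G_i$ with $i<N$, divide $G_i$ into intervals $H_1<\dots<H_M$ of
length $K_{i+1}+1$. We claim that one of them, say $H$, satisfies
\begin{equation}\label{small}
\wh\Gamma^p_{v(k_i),\,u(\min H)}(x_k)<\delta\quad\text{for all }k\in H.
\end{equation}
If not, pick from each $H_j$ an index for which \eqref{small} fails. Apply
Lemma~\ref{lower}\,c) to the corresponding $M$ vectors, with $d=v(k_i)$ and the
windows $[u(\min H_j),v(\max H_j)]$. It shows that their sum has norm at least
$\theta\delta M^{1/s}$, contrary to \eqref{lr} and \eqref{NM}. This proves the
claim. We set $k_{i+1}=\min H$ and $G_{i+1}=H\setminus\{k_{i+1}\}$.

All later indices are chosen from $H$. Hence
$\wh\Gamma^p_{v(k_i),u(k_{i+1})}(x_{k_j})<\delta$ whenever $i<j$. Since
$N\le u(k_1)$, Lemma~\ref{basic}\,a) gives
\[ \Big\|\sum_{j=1}^Nx_{k_j}\Big\|\le4C_pN^{1/p}+4 . \]
This again contradicts \eqref{lr} and \eqref{NM}.
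\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
By Lemma~\ref{transfer}\,b) it is enough to prove the inequalities without hats
and with $\nu$ in place of $\|\cdot\|$. Then a) and the first part of b) follow
from the definitions. For the second part of b), take any $n_j\in L$ with
$n_j\ge m_j$ and $\pi(n_j)<p$, omitting those $j$ for which there is none. The
family $(n_j,I_j)_j$ is admissible, so \eqref{nak} gives
$\nu(x)\ge D(x)\ge\theta|(B_{n_j}(x_j))|_p$.

For c), take for each $j$ a family as in the definition of
$\Gamma^p_{d,u_j}(x_j)$. Intersect its intervals with $I_j$, and delete the
pairs whose interval becomes empty. Now list all $N$ families one after
another. The total length is at most $Nd\le u_1^2$, and every interval begins
after $u_1^2$. A pair $(n,E)$ in the $j$th family, $j\ge2$, satisfies
$\min(n,\min E)>u_j^2>v_{j-1}^2$. So the combined family is admissible. Its
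labels lie in $F\cap[1,p)\subseteq[1,s]$, and c) follows from $\nu\ge D$ and
\eqref{nak}.
\end{proof}

The proof of Lemma~\ref{basic} is prepared in two steps. Let $x$ be as in
\eqref{windows}. Put $c_j=\nu(x_j)$ and $c=(c_j)$. For
$J\subseteq\{1,\dots,N\}$ write $x_J=\sum_{j\in J}x_j$ and
$c_J=(c_j)_{j\in J}$. We shall split a family of successive intervals $(E_i)$
in two ways.

\smallskip\noindent\emph{First splitting.} Let
$J_i=\{j:E_i\cap I_j\ne\emptyset\}$ and $S=\{i:|J_i|\ge2\}$, and let $d_j$ be
the number of $i$ with $J_i=\{j\}$. Each $J_i$ is an interval, and each $j$
belongs to $J_i$ for at most two $i\in S$. Consequently
\begin{equation}\label{two}
\big|(|c_{J_i}|_p)_{i\in S}\big|_p\le2|c|_p\qquad(1\le p\le\infty).
\end{equation}

\noindent\emph{Second splitting.} Suppose that $(m_i,E_i)_i$ is admissible and
meets some window. Let $I_h$ be the first window it meets. The length of the
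family is then at most $\min E_1\le v_h$. Let $i_0$ be the least $i$ with
$\max E_i\ge u_{h+1}$. Then
\begin{equation}\label{anchor}
\begin{aligned}
&E_ix=E_ix_h&&\text{for }i<i_0,\\
&E_ix=\sum_{j>h}E_ix_j\ \text{ and }\ \min(m_i,\min E_i)>u_{h+1}^2
&&\text{for }i>i_0.
\end{aligned}
\end{equation}
If $h=N$, or if there is no such $i_0$, all pairs are of the first kind.

\begin{step}\label{stepA}
For all intervals $E_1<\dots<E_m$,
\[ \frac\theta{m^\tau}\sum_{i=1}^m\nu(E_ix)\le
|c|_\beta+\frac\theta{m^\tau}\sum_{i\in S}\nu(x_{J_i}). \]
In particular $A_m(x)\le2|c|_\beta$ if $m\ge N$.
\end{step}

\begin{proof}
If $d_j\ge1$, the intervals with $J_i=\{j\}$ contribute at most
$(d_j/m)^\tau A_{d_j}(x_j)\le(d_j/m)^\tau c_j$. Since $\sum d_j\le m$,
H\"older's inequality bounds the sum of these contributions by $|c|_\beta$. For
the last assertion use
$\sum_{i\in S}\nu(x_{J_i})\le2|c|_1\le2N^\tau|c|_\beta$.
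\end{proof}

\begin{step}\label{stepB}
Let $k,n\in\N$ and $1\le p<\beta$. Then
\begin{align}
B_n(x)&\le C_p|(b_k(x_j))|_p+\frac{2\phi(k)}{\phi(n)}|c|_1,\label{B1}\\
B_n(x)&\le|(B_n(x_j))|_\beta+\frac{\theta\nu(x)}{\phi(n)}
 +\sum_{i<j}v_i\,a_{u_{i+1}}(x_j).\label{B2}
\end{align}
If moreover $N\le u_1$, then
\begin{equation}\label{B3}
B_n(x)\le\frac{\theta\nu(x)}{\phi(n)}
+2\min\big\{C_p|c|_p,\ f(n)|c|_\beta\big\}.
\end{equation}
\end{step}

\begin{proof}
Let $(m_i,E_i)_{i=1}^n$ be admissible. Using the first splitting, write
$\frac\theta{\phi(n)}\sum_iA_{m_i}(E_ix)=P+Q$, where $P$ collects the terms
with $i\notin S$ and $Q$ those with $i\in S$. Subfamilies are admissible, so
\[ P\le\sum_{j:\,d_j\ge1}\frac{\phi(d_j)}{\phi(n)}B_{d_j}(x_j),
\qquad\text{where }\sum_jd_j\le n. \]
By \eqref{phi} and H\"older's inequality, $P\le C_p|c|_p$. Using
$\phi(d_j)\le d_j^\tau$ in place of \eqref{phi} gives $P\le f(n)|c|_\beta$.
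Treating separately the $j$ with $d_j\ge k$ and those with $d_j<k$ gives
\[ P\le C_p|(b_k(x_j))|_p+\frac{\phi(k)}{\phi(n)}|c|_1. \]
Since $Q\le2\theta|c|_1/\phi(n)$, this proves \eqref{B1}.

Suppose that $N\le u_1$. For the least $i\in S$ we use
$A_{m_i}(E_ix)\le\nu(x)$. Every other $i\in S$ has $m_i>u_1^2\ge N$, and so
$A_{m_i}(E_ix)\le2|c_{J_i}|_\beta$ by Step~\ref{stepA}. By H\"older's
inequality and \eqref{two},
\[ Q\le\frac{\theta}{\phi(n)}\big(\nu(x)+4n^{1-1/q}|c|_q\big)
\qquad(1\le q\le\beta). \]
Now $4\theta\le1$, $n^{1-1/p}/\phi(n)\le C_p$ and $n^\tau/\phi(n)=f(n)$. Taking
$q=p$ and $q=\beta$ we obtain \eqref{B3}.

For \eqref{B2} use the second splitting. The pairs before $i_0$ contribute at
most $B_n(x_h)$, and the pair $i_0$ contributes at most
$\theta\nu(x)/\phi(n)$. There are at most $v_h$ later pairs, and by
\eqref{anchor} each contributes at most $\sum_{j>h}a_{u_{h+1}}(x_j)$.
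\end{proof}

\begin{proof}[Proof of Lemma~\ref{basic}]
We treat a) and b) together, b) being the case $p=\beta$. Put $C_\beta=1$ and
\[ \rho_j=\sum_{i<j}\Gamma^p_{v_i,u_{i+1}}(x_j)\ \ (p<\beta),\qquad
\rho_j=\sum_{i<j}\big(\Gamma^\beta_{v_i,u_{i+1}}+v_ia_{u_{i+1}}\big)(x_j)
\ \ (p=\beta). \]
For an interval $J\subseteq\{1,\dots,N\}$ let
$\Phi(J)=C_p|c_J|_p+\sum_{j\in J}\rho_j$. Let $\kappa<\infty$ be the least
constant such that $\nu(x_J)\le\kappa\Phi(J)$ for all such $J$. By
\eqref{gamma} and Lemma~\ref{transfer}\,a) it is enough to show that
$\kappa\le4$.

Write $\Phi=\Phi(\{1,\dots,N\})$. We bound each term on the right of
\eqref{norm}. Clearly $|x|_\infty\le\Phi$. For any family of successive
intervals, \eqref{two} gives
\begin{equation}\label{straddle}
\big|(\nu(x_{J_i}))_{i\in S}\big|_p
\le\kappa\big|(\Phi(J_i))_{i\in S}\big|_p\le2\kappa\Phi .
\end{equation}
By Step~\ref{stepA}, H\"older's inequality and \eqref{straddle}, we have
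$A_m(x)\le(1+2\theta\kappa)\Phi$ for all $m$. By \eqref{B3} if $p<\beta$, and
by \eqref{B2} if $p=\beta$, we have $B_n(x)\le(2+\theta\kappa)\Phi$ for all
$n$.

It remains to consider an admissible family $(n_i,E_i)_i$ as in the definition
of $D$. Divide it into the subfamily with $\pi(n_i)\ge p$ and the subfamily
with $\pi(n_i)<p$. By the triangle inequality we may estimate these separately.

The former is empty if $p=\beta$. If $p<\beta$ we apply the first splitting to
it. For each $j$ form one group from the pairs with $J_i=\{j\}$, and let each
pair with $i\in S$ be a group by itself. By \eqref{nak} and \eqref{straddle}
this subfamily contributes at most
\[ |(D(x_j))_j|_p+\theta\big|(\nu(x_{J_i}))_{i\in S}\big|_p
\le(1+2\theta\kappa)\Phi . \]

To the latter subfamily we apply the second splitting. The pairs before $i_0$
contribute at most $D(x_h)\le c_h$, and the pair $i_0$ at most $\theta\nu(x)$.
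By \eqref{anchor} the remaining pairs form a family as in the definition of
$\Gamma^p_{v_h,u_{h+1}}$. So they contribute at most
$\sum_{j>h}\Gamma^p_{v_h,u_{h+1}}(x_j)\le\sum_j\rho_j$. The total for this
subfamily is at most $(1+\theta\kappa)\Phi$.

Altogether $\nu(x)\le(2+3\theta\kappa)\Phi$. The same argument applies to each
$x_J$ with the windows $(I_j)_{j\in J}$, since the sums defining the $\rho_j$
only decrease when $i$ is restricted to $J$. Hence
$\kappa\le2+3\theta\kappa=2+\kappa/2$, and $\kappa\le4$.
\end{proof}

\begin{remark}
In Step~\ref{stepA} and in \eqref{B1}--\eqref{B3} we may take suprema over $m$
or $n$ and then apply Lemma~\ref{transfer}\,a). For $x$ as in \eqref{windows},
$k,l\in\N$ and $1\le p<\beta$, this gives the following estimates for use in
\S3:
\begin{align}
\wh a_l(x)&\le2|(\|x_j\|)|_\beta\qquad\text{if }l\ge N,\label{H0}\\
\wh b_l(x)&\le C_p|(\wh b_k(x_j))|_p
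 +\frac{2\phi(k)}{\phi(l)}\sum_j\|x_j\|,\label{H1}\\
\wh b_l(x)&\le|(\wh b_l(x_j))|_\beta+\frac{\|x\|}{\phi(l)}
 +\sum_{i<j}v_i\,\wh a_{u_{i+1}}(x_j),\label{H2}\\
\wh b_{l,k}(x)&\le\frac{\|x\|}{\phi(l)}+2f(k)|(\|x_j\|)|_\beta
 \qquad\text{if }N\le u_1.\label{H3}
\end{align}
\end{remark}

\section{Exponents in $F$}

\begin{theorem}\label{include}
Let $(w_i)$ be a block basis of $(e_i)$ and let $p\in F$. Then some normalized
block basis of $(w_i)$ has a spreading model equivalent to the unit vector
basis of $\ell_p$.
\end{theorem}

We climb the three layers of the norm. First we find vectors on which $A_m$ and
$B_n$ are small for all large $m$ and $n$; they generate $\ell_\beta$. Scaled
sums of $m$ of them are large for $A_m$. Scaled sums of $n$ vectors of this
second kind are large for $B_n$, and small for $B_k$ when $k\in L$ is large and
different from $n$. Thus they respond to the label $\pi(n)$ only, and they
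generate $\ell_p$ if we let $\pi(n)\to p$.

A block basis $(x_k)$ in $Ba(X)$ is \emph{$a$-null} if
$\sup_k\wh a_l(x_k)\to0$ as $l\to\infty$. We define \emph{$b$-null} and
\emph{$b^p$-null} in the same way. These seminorms decrease with $l$. They also
tend to zero at each fixed vector, because $\wh a_l\le l^{-\tau}|\cdot|_1$ and
$\wh b^{\,p}_l\le\wh b_l\le|\cdot|_1/\phi(l)$. So $\sup_k$ may be replaced by
$\limsup_k$ in the definition.

If $(x_k)$ is $a$-null then, given $N$, $\eps>0$ and $k_1$, there are
$k_2<\dots<k_N$ larger than $k_1$ such that
\begin{equation}\label{sparse}
\sum_{i<j}v_i\,\wh a_{u_{i+1}}(x_{k_j})<\eps,
\qquad\text{where }[u_j,v_j]=\ran x_{k_j}.
\end{equation}
Indeed, once $k_i$ is chosen, every sufficiently large $k_{i+1}$ satisfies
$v_i\sup_k\wh a_{u_{i+1}}(x_k)<\eps/N^2$. The same applies to $b$ and $b^p$,
and to $a$ and $b$ simultaneously.

\begin{lemma}\label{models}
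Let $(x_k)$ be a block basis in $Ba(X)$ with spreading model $(\tilde x_i)$.
Let $t=(t_i)_1^N$ be scalars and let $1\le p<\beta$.
\begin{enumerate}
\item[a)] If $(x_k)$ is $b^p$-null, then $\|\sum t_i\tilde x_i\|\le4C_p|t|_p$.
\item[b)] If $(x_k)$ is $a$-null and $b$-null, then
$\|\sum t_i\tilde x_i\|\le4|t|_\beta$.
\item[c)] If $\limsup_k\wh b^{\,p}_l(x_k)>\delta$ for every $l$, then
$\|\sum t_i\tilde x_i\|\ge\theta\delta|t|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a) and b), take $k_1\ge N$ arbitrarily large and choose $k_2<\dots<k_N$ as
in \eqref{sparse}, for the relevant seminorms. Then apply Lemma~\ref{basic} and
\eqref{gamma} to $\sum t_jx_{k_j}$. For c), choose $m_1,k_1,m_2,k_2,\dots$ in
turn, with $k_1$ arbitrarily large, so that $(m_j,\ran x_{k_j})_{j=1}^N$ is
admissible and $\wh b^{\,p}_{m_j}(x_{k_j})>\delta$. Then apply
Lemma~\ref{lower}\,b).
\end{proof}

By a) and \eqref{opt}, if $(x_k)$ is $b^p$-null for every $p<\beta$, then
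\begin{equation}\label{growth}
\Big\|\sum_{i=1}^n\tilde x_i\Big\|<12\,n^\sigma f(n)\qquad(n\in\N).
\end{equation}

\begin{lemma}\label{labels}
Let $(y_m)$ be a block basis in $Ba(X)$ which is $b^p$-null for every
$p<\beta$. Suppose that $\wh A_m(y_m)\ge\delta>0$ for all $m$. Then there is a
block basis $(x_n)_{n\in L}$ of $(y_m)$ in $Ba(X)$ such that
\begin{enumerate}
\item[a)] $\wh B_n(x_n)\ge\theta\delta/12$ for all $n\in L$,
\item[b)] if $(y_m)$ is $b$-null, then for every $l$
\[ \limsup_{n\in L}\big(\wh b_{l,n^-}(x_n)+\wh b_{n^+}(x_n)\big)\le1/\phi(l). \]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{start}
Every block basis $(w_i)$ of $(e_i)$ has
\begin{enumerate}
\item[a)] a normalized block basis whose spreading model is equivalent to the
unit vector basis of $\ell_\beta$,
\item[b)] a $b$-null block basis $(y_m)$ in $Ba(X)$ with
$\wh A_m(y_m)\ge\theta/5$ for all $m$.
\end{enumerate}
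\end{lemma}

Again we use the lemmas first and prove them afterwards.

\begin{proof}[Proof of Theorem~\ref{include}]
The case $p=\beta$ is Lemma~\ref{start}\,a), so let $p<\beta$. Apply
Lemma~\ref{labels} to the sequence of Lemma~\ref{start}\,b). Choose an infinite
set $L'\subseteq L$ along which $\pi(n)\to p$ and for which $(x_n)_{n\in L'}$
has a spreading model $(\tilde x_i)$.

If $p<q<\beta$ and $l\in\N$, then
$\wh b^{\,q}_l(x_n)\ge\wh B_n(x_n)\ge\theta^2/60$ for all large $n\in L'$. By
Lemma~\ref{models}\,c), $\|\sum t_i\tilde x_i\|\ge(\theta^3/60)|t|_q$.

If $1\le q<p$, then $\pi(n)\ge q$ for all large $n\in L'$. For such $n$ the
seminorm $B_n$ does not occur in $b^q_l$, so $b^q_l\le b_{l,n^-}+b_{n^+}$. By
Lemma~\ref{labels}\,b), $(x_n)_{n\in L'}$ is $b^q$-null. Hence
$\|\sum t_i\tilde x_i\|\le4C_q|t|_q$.

Letting $q\to p$ from each side we obtain
\[ \frac{\theta^3}{60}|t|_p\le\Big\|\sum t_i\tilde x_i\Big\|\le4C_p|t|_p . \]
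For $p=1$ the upper bound is the triangle inequality. Finally, normalizing the
$x_n$ only multiplies the norm of the spreading model by a constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{labels}]
Fix a subsequence of $(y_m)$ with a spreading model, and put
$\gamma_n=12n^\sigma f(n)$. By \eqref{growth}, for each $n\in L$ we can choose
indices $m_1<\dots<m_n$ of this subsequence, with $m_1$ as large as we wish, so
that $(m_j,\ran y_{m_j})_{j=1}^n$ is admissible and
\[ x_n=\frac1{\gamma_n}\sum_{j=1}^ny_{m_j}\in Ba(X). \]
In particular we can make the $x_n$ successive. Since $\phi(n)\gamma_n=12n$,
part a) follows from Lemma~\ref{lower}\,b).

Suppose that $\eps_n=\sup_m\wh b_n(y_m)\to0$. By \eqref{H3},
\[ \wh b_{l,n^-}(x_n)\le\frac1{\phi(l)}+\frac{2f(n^-)n^\sigma}{\gamma_n}
\le\frac1{\phi(l)}+\frac{f(n^-)}{f(n)} . \]
By \eqref{H1}, with $k=n$ and with $p$ given by \eqref{opt},
\[ \wh b_{n^+}(x_n)\le\frac1{\gamma_n}
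\Big(C_pn^{1/p}\eps_n+\frac{2n\phi(n)}{\phi(n^+)}\Big)
\le\eps_n+\frac{n\phi(n)}{\phi(n^+)} . \]
Now b) follows from \eqref{lac}.
\end{proof}

Two more steps are needed for Lemma~\ref{start}. Fix a block basis $(w_i)$ of
$(e_i)$.

\begin{step}\label{stepC}
There are $p<\beta$ and a block basis of $(w_i)$ in $Ba(X)$ which is not
$b^p$-null.
\end{step}

\begin{proof}
Suppose not. We may assume that $(w_i)$ is normalized and has a spreading model
$(\tilde w_i)$. Put $\lambda(n)=\|\sum_1^n\tilde w_i\|$. For each $m$ there is
an $n$ with $\lambda(mn)<2m^\sigma\lambda(n)$. For otherwise
$\lambda(m^j)\ge2^jm^{j\sigma}$ for all $j$, which contradicts \eqref{growth}.

Let $y_m$ be the normalized sum of $mn$ terms of $(w_i)$, taken so far out that
$y_m$ is a sum of $m$ successive vectors of norm at least $m^{-\sigma}/2$. We
can make the $y_m$ successive, and $\wh A_m(y_m)\ge\theta/2$ by
Lemma~\ref{lower}\,a). By our supposition Lemma~\ref{labels} applies to
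$(y_m)$. It gives a block basis $(x_n)_{n\in L}$ in $Ba(X)$ with
$\inf_n\wh B_n(x_n)>0$. If $1<p<\beta$ then $\pi(n)<p$ for infinitely many $n$,
so $(x_n)$ is not $b^p$-null. This is a contradiction.
\end{proof}

\begin{step}\label{stepD}
There is a normalized block basis $(z_k)$ of $(w_i)$ which is $a$-null and
$b$-null.
\end{step}

\begin{proof}
Let $(x_k)$ and $p$ be given by Step~\ref{stepC}. Passing to a subsequence, we
may assume that $\inf_k\wh b^{\,p}_k(x_k)>0$ and that $(x_k)$ has a spreading
model $(\tilde x_i)$. Put $\lambda(n)=\|\sum_1^n\tilde x_i\|$. By
Lemma~\ref{models}\,c), $\inf_n\lambda(n)n^{-1/p}>0$.

Fix $p<r<q<\beta$. Then $\lambda(2^h)2^{-h/r}\to\infty$, so there are
$h_1<h_2<\cdots$ at which this sequence is at least as large as all its earlier
terms. That is,
\[ \lambda(2^{h_k-i})\le2^{-i/r}\lambda(2^{h_k})\qquad(0\le i\le h_k). \]
Let $z_k$ be the normalized sum of $2^{h_k}$ terms of $(x_j)$. Taking these
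terms far enough out, we can arrange that the $z_k$ are successive and that,
for every $N=2^i\le2^{h_k}$, the vector $z_k$ is a sum of $N$ successive
vectors of norm at most $2N^{-1/r}$.

Now fix $N=2^i$ and $l\ge N$. Apply \eqref{H0}, and \eqref{H1} with exponent
$q$ and with $b_1\le\nu$. For all large $k$ we get
\[ \wh a_l(z_k)\le4N^{\sigma-1/r},\qquad
\wh b_l(z_k)\le2C_qN^{1/q-1/r}+\frac{4N}{\phi(l)} . \]
Letting $k\to\infty$, then $l\to\infty$ and then $N\to\infty$ finishes the
proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{start}]
We may assume that the sequence $(z_k)$ of Step~\ref{stepD} has a spreading
model $(\tilde z_i)$. By \eqref{lowerbeta} and Lemma~\ref{models}\,b),
\[ |t|_\beta\le\Big\|\sum t_i\tilde z_i\Big\|\le4|t|_\beta , \]
which proves a).

For each $m$ choose $k_1<\dots<k_m$ so that \eqref{sparse} holds for $(z_k)$
with $\eps=1/m$. Take $k_1$ so large that the vectors
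\[ y_m=\frac1{5m^\sigma}\sum_{j=1}^mz_{k_j} \]
are successive and lie in $Ba(X)$. By Lemma~\ref{lower}\,a),
$\wh A_m(y_m)\ge\theta/5$. By \eqref{H2},
\[ \wh b_l(y_m)\le\sup_k\wh b_l(z_k)+\frac1{\phi(l)}+\frac1m . \]
Hence $(y_m)$ is $b$-null.
\end{proof}

We now drop the assumption $1=\min F<\max F$.

\begin{proof}[Proof of Theorem~\ref{main}]
If $F=\{p\}$, take $X=\ell_p$, or $X=c_0$ if $p=\infty$. Suppose then that
$\alpha<\beta$. Let $Z$ be the space constructed in \S1 from the set
$\{p/\alpha:p\in F\}$. Let $X$ be its $\alpha$-convexification, that is, the
completion of $c_{00}$ under
\[ \|x\|_X=\big\||x|^\alpha\big\|_Z^{1/\alpha}. \]
Since $Z$ is $1$-convex and $(\beta/\alpha)$-concave with constants one, $X$ is
$\alpha$-convex and $\beta$-concave with constants one.

Up to the signs of the coefficients, $x\mapsto|x|^\alpha$ maps the block bases
of $(w_i)$ onto the block bases of $(|w_i|^\alpha)$. For every block basis
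$(x_k)$ we have
\[ \Big\|\sum t_kx_k\Big\|_X^\alpha
=\Big\|\sum|t_k|^\alpha|x_k|^\alpha\Big\|_Z . \]
Therefore Theorem~\ref{exclude} gives ii)$\,\Rightarrow\,$i), and
Theorem~\ref{include} gives i)$\,\Rightarrow\,$iii).

Assume iii). By Theorem~\ref{krivine} some $\ell_r$ is block finitely
represented in the spreading model, and hence in $(w_i)$. All normalized block
bases of the spreading model are uniformly equivalent to the unit vector basis
of $\ell_p$, so $r=p$. This proves ii).

Since $F$ has more than one point, no block basis of $(e_i)$ is equivalent to
the unit vector basis of $\ell_1$ or $c_0$. By James' theorem
\cite[I, \S1.c]{LT}, a space with an unconditional basis having this property
is reflexive.

Finally, let $F\subseteq(1,\infty)$. Then $X$ is $\min(\alpha,2)$-convex and
$\max(\beta,2)$-concave with constants one \cite[II, 1.d.5]{LT}. A Banach
lattice which is $p$-convex and $q$-concave with constants one, where
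$1<p\le2\le q<\infty$, is uniformly convex and uniformly smooth
\cite[II, 1.f.1]{LT}.
\end{proof}

\begin{remark}
Let $\alpha<\beta$ and let $Y$ be any closed infinite dimensional subspace of
$X$. Then $Y$ contains a small perturbation of a block basis. Moreover every
normalized basic sequence in $Y$ is weakly null, and so has a subsequence which
is a small perturbation of a block basis. It follows that some normalized basic
sequence in $Y$ has a spreading model equivalent to the unit vector basis of
$\ell_p$ if and only if $p\in F$. When $F$ is an increasing sequence with its
limit, this includes the limit exponent, for which the corresponding assertion
was not obtained in \cite{BFM}.

We do not claim that every spreading model of $X$ is one of these $\ell_p$'s.
As observed in \cite{BFM}, a theorem of Sari \cite{Sa} makes this impossible
when $F$ is a decreasing sequence with its limit.
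\end{remark}

\begin{thebibliography}{ABM}

\bibitem[ABM]{ABM} S.~A. Argyros, K. Beanland and P. Motakis, \emph{Strictly
singular operators in Tsirelson like spaces}, Illinois J. Math. \textbf{57}
(2013).

\bibitem[AM]{AM} S.~A. Argyros and P. Motakis, \emph{On the complete separation
of asymptotic structures in Banach spaces}, Adv. Math. \textbf{362} (2020);
arXiv:1902.10092.

\bibitem[BFM]{BFM} K. Beanland, D. Freeman and P. Motakis, \emph{The stabilized
set of $p$'s in Krivine's theorem can be disconnected}, Adv. Math. \textbf{281}
(2015); arXiv:1408.0265.

\bibitem[BS]{BS} A. Brunel and L. Sucheston, \emph{On $B$-convex Banach
spaces}, Math. Systems Theory \textbf{7} (1974).

\bibitem[FJ]{FJ} T. Figiel and W.~B. Johnson, \emph{A uniformly convex Banach
space which contains no $\ell_p$}, Compositio Math. \textbf{29} (1974).

\bibitem[HT]{HT} P. Habala and N. Tomczak-Jaegermann, \emph{Finite
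representability of $\ell_p$ in quotients of Banach spaces}, Positivity
\textbf{5} (2001).

\bibitem[K]{K} J.-L. Krivine, \emph{Sous-espaces de dimension finie des espaces
de Banach r\'eticul\'es}, Ann. of Math. \textbf{104} (1976).

\bibitem[L]{L} H. Lemberg, \emph{Nouvelle d\'emonstration d'un th\'eor\`eme de
J.-L. Krivine sur la finie repr\'esentation de $\ell_p$ dans un espace de
Banach}, Israel J. Math. \textbf{39} (1981).

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach
spaces I, II}, Springer, 1977 and 1979.

\bibitem[N]{N} H. Nakano, \emph{Modulared sequence spaces}, Proc. Japan Acad.
\textbf{27} (1951).

\bibitem[OS1]{OS1} E. Odell and Th. Schlumprecht, \emph{On impossible
extensions of Krivine's Theorem}, arXiv:math/9308205; published as \emph{On the
richness of the set of $p$'s in Krivine's theorem}, Oper. Theory Adv. Appl.
\textbf{77}, Birkh\"auser, 1995.

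\bibitem[OS2]{OS2} E. Odell and Th. Schlumprecht, \emph{A Banach space block
finitely universal for monotone bases}, Trans. Amer. Math. Soc. \textbf{352}
(2000); arXiv:math/9604215.

\bibitem[R]{R} H.~P. Rosenthal, \emph{On a theorem of J.~L. Krivine concerning
block finite representability of $\ell^p$ in general Banach spaces}, J. Funct.
Anal. \textbf{28} (1978).

\bibitem[Sa]{Sa} B. Sari, \emph{On Banach spaces with few spreading models},
Proc. Amer. Math. Soc. \textbf{134} (2006).

\bibitem[S]{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach
space}, Israel J. Math. \textbf{76} (1991).

\end{thebibliography}

\end{document}
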